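\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\opL}{\mathscr{L}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}

\begin{document}

\title{A short existence proof for nonlocal transport densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorem of Azevedo, Rodrigues and Santos for the Monge-Kantorovich equations with the constraint $|D^su|\le g$, where $D^s$, $0<s\le1$, is the Riesz fractional gradient and the operator
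\[
\opL^su=-D^s\cdot(AD^su+\bs du)+\bs b\cdot D^su+cu
\]
has integrable coefficients and may be degenerate. The transport potential is obtained from Brouwer's theorem. The transport density, an element of the dual of $L^\infty$, is then given by one Hahn-Banach extension, which yields the equation, the sign and the complementarity condition together. There is no penalisation, no regularisation, no approximation of the data and no passage to the limit in the dual of $L^\infty$. The proof also shows that every solution of the associated variational inequality has a transport density.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be open and bounded. The prototype of the problems treated here asks for a function $u$, vanishing on $\partial\Omega$, and a multiplier $\lambda$ with
\begin{equation}\label{model}
-D\cdot\big((\delta+\lambda)Du\big)=f,\qquad |Du|\le g,\quad \lambda\ge0,\quad\lambda(|Du|-g)=0\quad\text{in }\Omega.
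\end{equation}
With $g=1$, this system describes elastoplastic torsion if $\delta>0$ (see Br\'ezis \cite{Brezis}) and optimal mass transfer if $\delta=0$ (see Evans and Gangbo \cite{EG}). In the latter case $u$ is called the transport potential and $\lambda$ the transport density. For measurable thresholds $g$, Azevedo and Santos \cite{AS} solved \eqref{model} with $\lambda$ a charge, that is, a bounded linear form on $L^\infty$. Coercive problems in which the Riesz fractional gradient $D^s$ replaces $D$ were then studied in \cite{RS} and \cite{ARS0}.

The main theorem of Azevedo, Rodrigues and Santos \cite[Theorem 4.1]{ARS} gives, for $0<s\le 1$, a function $u$ and a charge $\lambda$ such that
\begin{equation}\label{general}
\begin{aligned}
&\opL^su-D^s\cdot(\lambda D^su)=f_\#-D^s\cdot\bs f,\\
&|D^su|\le g,\quad\lambda\ge0,\quad\lambda(|D^su|-g)=0.
\end{aligned}
\end{equation}
Here $\opL^su=-D^s\cdot(AD^su+\bs du)+\bs b\cdot D^su+cu$, the data are merely integrable, $A$ is only nonnegative, and the lower order terms satisfy no sign or smallness condition. Their proof has two levels of approximation. For better data, they solve an equation with an exponential penalty and a regularising term of $q$-power type, establish uniform estimates, extract convergent nets of charges and identify the limit flux with $\lambda D^su$. General data are reached through a stability theorem \cite[Theorem 4.2]{ARS}, in which the flux has to be identified a second time.

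The purpose of this note is to prove that theorem with neither approximation. We first solve the variational inequality associated with \eqref{general}, directly for the given data. Once $u$ is known, the equation and the complementarity condition merely prescribe the values of $\lambda$ on the bounded functions of the form
\[
D^su\cdot D^sv+\varphi\,(g^2-|D^su|^2),
\]
where $v$ is a test function and $\varphi\in L^\infty$. Testing the inequality with a multiple of $u+tv$ shows that these values are dominated by a monotone sublinear functional. Any dominated extension to $L^\infty$ is then a transport density.

The ingredients have well-known antecedents. For the classical gradient, multipliers were recovered from solutions of variational inequalities, through Lagrangian duality, by Daniele, Giuffr\`e, Maugeri and Raciti \cite{DGMR}, Giuffr\`e, Maugeri and Puglisi \cite{GMP}, and Giuffr\`e and Marcian\`o \cite{GM}. A flux in the space of charges is obtained by Fenchel duality in \cite{ABKK}. Our second step belongs to this line of work. It is a case of the Kuhn-Tucker rule with Slater point $v=0$ (see \cite[Chapter 8]{Luenberger}), proved here in a few lines with no dual problem or saddle point. Rescaling test functions is a familiar device for gradient constraints (see \cite[Section 2.2]{survey}). Our first step is the argument behind Ky Fan's minimax inequality \cite{Fan}, whose use for variational inequalities is classical \cite{BNS}, written with a map of the type used by Nash \cite{Nash}. Our contribution is to show that these elementary arguments suffice for \eqref{general} in full generality. Apart from textbook analysis, they require only the inversion formula \eqref{inversion} for smooth functions. No result of \cite{ARS} is used.

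Section \ref{section2} fixes the spaces and proves the one lemma on $D^s$ that is needed. Section \ref{section3} solves the variational inequality, and Section \ref{section4} states and proves the main theorem. Section \ref{section5} compares two ways of writing the set of admissible functions.

\section{The functional setting}\label{section2}

Throughout, $\Omega\subset\R^d$ is any bounded open set and $0<s\le1$. Functions on $\Omega$ are extended by zero, and $C$ denotes constants depending only on $d$, $s$ and $\Omega$. We put $D^1=D$. For $s<1$ and $v$ integrable with compact support, we put
\[
D^sv=D(I_{1-s}*v)\quad\text{in }\mathscr D'(\R^d),
\]
where $I_{1-s}(x)=\gamma_{d,1-s}|x|^{1-s-d}$ is the Riesz kernel. For $s<1$, the fractional fundamental theorem of calculus (\cite[Theorem 1.12]{SS}, \cite[Theorem 3.12]{CS}; see also \cite[Section 2]{BCM}) states that, for a constant $\kappa=\kappa(d,s)$ and all $v\in C_c^\infty(\R^d)$,
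\begin{equation}\label{inversion}
v(x)=\int_{\R^d}\bs N(x-y)\cdot D^sv(y)\,dy,\qquad \bs N(y)=\kappa\,\frac{y}{|y|^{d+1-s}}.
\end{equation}

The spaces are those of \cite{ARS}. For $1<p<\infty$, $\Lambda^{s,p}_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ for the norm of $(v,D^sv)$ in $L^p(\R^d)^{1+d}$. It is therefore a reflexive space, continuously embedded in $L^p(\Omega)$. We write $H^s_0(\Omega)=\Lambda_0^{s,2}(\Omega)$ and
\[
\Lambda^{s,\infty}_0(\Omega)=\Big\{v\in\bigcap_{1<p<\infty}\Lambda^{s,p}_0(\Omega):\ D^sv\in L^\infty(\R^d)^d\Big\}.
\]
For $s=1$ this is the space $W^{1,\infty}_0(\Omega)$ of Lipschitz functions that vanish on $\partial\Omega$.

The behaviour at infinity is controlled by the weight
\[
\omega(x)=(1+|x|)^{-d-s},
\]
which belongs to $L^p(\R^d)$ for all $1\le p\le\infty$. The next lemma combines the kernel computation of \cite[Proposition 3.14]{CS} with the usual decay of $D^sv$ away from $\Omega$, noted in \cite{BCM} and \cite[Remark 2.5]{ARS}.

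\begin{lemma}\label{pointwise}
If $v\in H^s_0(\Omega)$ and $|D^sv|\le1$ a.e., then, up to modification on a null set,
\[
|v(x)-v(y)|\le C|x-y|^s,\qquad |v(x)|\le C,\qquad |D^sv(x)|\le C\omega(x),\qquad\forall x,y\in\R^d.
\]
\end{lemma}

\begin{proof}
If $s=1$, then $v\in H^1(\R^d)$ has a bounded gradient, $v$ and $Dv$ vanish a.e.\ outside $\Omega$, and the claim is clear.

Let $s<1$ and $h\in\R^d$. The kernel $\bs N_h=\bs N(\cdot+h)-\bs N$ is locally integrable and is $O(|y|^{s-d-1})$ at infinity, so it is integrable. By rotation and scaling, $\|\bs N_h\|_{L^1}=C|h|^s$. By \eqref{inversion}, the identity
\[
v(\cdot+h)-v=\bs N_h*D^sv
\]
holds in $C_c^\infty(\Omega)$, and by Young's inequality in $L^2$ it extends to $H^s_0(\Omega)$. Hence $\|v(\cdot+h)-v\|_{L^\infty}\le C|h|^s$. This gives the first estimate for the mollifications of $v$, and so for $v$. The second follows because $v$ vanishes outside a bounded set.

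Where $\operatorname{dist}(x,\Omega)>1$, differentiating $I_{1-s}*v$ under the integral sign gives
\[
|D^sv(x)|\le C\|v\|_{L^1(\Omega)}\operatorname{dist}(x,\Omega)^{-d-s}\le C\omega(x).
\]
The remaining points form a bounded set, on which $|D^sv|\le1\le C\omega$.
\end{proof}

\section{The variational inequality with $s$-gradient constraint}\label{section3}

We assume that the measurable functions $g$ and $A$ satisfy, for a.e.\ $x\in\R^d$,
\begin{equation}\label{H1}
0<g_*\le g(x)\le g^*,\qquad A(x)\bs\xi\cdot\bs\xi\ge0\quad\forall\bs\xi\in\R^d,
\end{equation}
with constants $g_*,g^*$, and that, for some $p_1,q_1\in[1,\infty]$,
\begin{equation}\label{H2}
A\in L^{p_1}(\R^d)^{d^2},\quad \bs f\in L^{q_1}(\R^d)^d,\quad \bs b,\bs d\in L^1(\Omega)^d,\quad c,f_\#\in L^1(\Omega).
\end{equation}
These are the hypotheses of \cite[Theorem 4.1]{ARS}, except that $p_1$ and $q_1$ may also be infinite. By H\"older's inequality, $\omega|A|$ and $\omega|\bs f|$ are integrable. So, by Lemma \ref{pointwise}, the forms
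\begin{align*}
\opL^s(u,v)&=\int_{\R^d}AD^su\cdot D^sv+\int_\Omega\bs du\cdot D^sv+\int_\Omega(\bs b\cdot D^su+cu)v,\\
F(v)&=\int_\Omega f_\#v+\int_{\R^d}\bs f\cdot D^sv
\end{align*}
are well defined for $u,v\in\Lambda^{s,\infty}_0(\Omega)$. The admissible functions form the convex set
\[
\K^s_g=\big\{v\in\Lambda^{s,\infty}_0(\Omega):\ |D^sv|\le g\text{ a.e.\ in }\R^d\big\},
\]
which contains $0$. Its description as a subset of $H^s_0(\Omega)$ is discussed in Section \ref{section5}.

\begin{theorem}\label{thmVI}
Under the assumptions \eqref{H1} and \eqref{H2}, there is a solution of
\begin{equation}\label{VI}
u\in\K^s_g:\qquad\opL^s(u,v-u)\ge F(v-u),\quad\forall v\in\K^s_g.
\end{equation}
\end{theorem}

We give $\K^s_g$ the metric of $L^\infty(\Omega)$, and begin with its compactness.

\begin{lemma}\label{compact}
The set $\K^s_g$ is compact. Moreover, if $v_n\to v$ in $\K^s_g$, then
\begin{equation}\label{weak}
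\int_{\R^d}\bs h\cdot D^s(v_n-v)\longrightarrow0\qquad\text{whenever }\omega\bs h\in L^1(\R^d)^d.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{pointwise} and the Arzel\`a-Ascoli theorem, $\K^s_g$ is relatively compact in $L^\infty(\Omega)$. Let $v_n\in\K^s_g$ converge to $v$ in $L^\infty(\Omega)$, and let $1<p<\infty$. Since $|D^sv_n|\le Cg^*\omega$, the sequence is bounded in the reflexive space $\Lambda^{s,p}_0(\Omega)$, and $v$ is its only possible weak limit point. Hence $v\in\Lambda^{s,p}_0(\Omega)$ and $D^sv_n\rightharpoonup D^sv$ in $L^p(\R^d)^d$. The condition $|\bs\xi|\le g$ defines a closed convex subset of $L^p(\R^d)^d$, so it passes to the weak limit. Thus $v\in\K^s_g$, and $\K^s_g$ is compact.

The weak convergence gives \eqref{weak} for the truncation $\bs h_k$, equal to $\bs h$ where $|x|+|\bs h(x)|\le k$ and to zero elsewhere. Replacing $\bs h$ by $\bs h_k$ changes the integral by at most $2Cg^*\int\omega|\bs h-\bs h_k|$, which does not depend on $n$ and tends to $0$ as $k\to\infty$.
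\end{proof}

\begin{proof}[Proof of Theorem \ref{thmVI}]
For $u,v\in\K^s_g$, set $\Phi(u,v)=\opL^s(u,u-v)-F(u-v)$. We claim that $\Phi(\cdot,v)$ is lower semicontinuous. If $u_n\to u$ in $\K^s_g$ and $w_n=u_n-u$, then
\[
\Phi(u_n,v)-\Phi(u,v)=\big(\opL^s(u,w_n)+\opL^s(w_n,u-v)-F(w_n)\big)+\opL^s(w_n,w_n).
\]
The expression in parentheses has the form $\int_\Omega h_0w_n+\int_{\R^d}\bs h\cdot D^sw_n$, with $h_0$ and $\omega\bs h$ integrable and independent of $n$. It tends to $0$ by uniform convergence and \eqref{weak}. Since $A$ is nonnegative and $|D^sw_n|\le 2g^*$,
\[
\opL^s(w_n,w_n)\ge-2g^*\|\bs b+\bs d\|_{L^1}\|w_n\|_{L^\infty}-\|c\|_{L^1}\|w_n\|_{L^\infty}^2\longrightarrow0,
\]
and the claim follows.

Suppose that \eqref{VI} has no solution. Then the open sets $\{\Phi(\cdot,v)>0\}$, $v\in\K^s_g$, cover $\K^s_g$. By compactness, so do those corresponding to some $v_1,\dots,v_m$. Let $S\subset\K^s_g$ be the convex hull of these points. On this finite-dimensional set, the functions $\theta_i(u)=\max\{\Phi(u,v_i),0\}$ are continuous, being positive parts of polynomials, and their sum is positive. By Brouwer's theorem, the map
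\[
S\longrightarrow S,\qquad u\longmapsto\frac{\sum_i\theta_i(u)v_i}{\sum_i\theta_i(u)},
\]
has a fixed point $u$, so that $\sum_i\theta_i(u)(u-v_i)=0$. Applying the linear form $\opL^s(u,\cdot)-F$ to this equality gives
\[
0=\sum_i\theta_i(u)\Phi(u,v_i)=\sum_i\theta_i(u)^2>0,
\]
a contradiction.
\end{proof}

\section{From transport potentials to densities}\label{section4}

Let $E=\R^d$ if $s<1$ and $E=\Omega$ if $s=1$. In both cases $D^sv=0$ a.e.\ outside $E$ for $v\in\Lambda^{s,\infty}_0(\Omega)$. For $\lambda\in L^\infty(E)'$, we write $\lambda\ge0$ if $\langle\lambda,\psi\rangle\ge0$ for all $\psi\ge0$. The product of $\lambda$ with $\varphi\in L^\infty(E)$ is defined by $\langle\lambda\varphi,\psi\rangle=\langle\lambda,\varphi\psi\rangle$. As in \cite{ARS}, problem \eqref{general} is understood as
\begin{subequations}\label{MK}
\begin{align}
&\opL^s(u,v)+\langle\lambda,D^su\cdot D^sv\rangle=F(v),\quad\forall v\in\Lambda^{s,\infty}_0(\Omega),\label{MKa}\\
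&|D^su|\le g\ \text{ a.e.\ in }E,\qquad\lambda\ge0,\qquad\lambda(|D^su|-g)=0\ \text{ in }L^\infty(E)'.\label{MKb}
\end{align}
\end{subequations}

\begin{theorem}\label{main}
Let $0<s\le1$ and assume \eqref{H1} and \eqref{H2}. Then there is a pair $(u,\lambda)\in\Lambda^{s,\infty}_0(\Omega)\times L^\infty(E)'$ satisfying \eqref{MK}. Moreover, a function $u$ is the first component of such a pair if and only if it solves the variational inequality \eqref{VI}.
\end{theorem}

The proof rests on the following inequality.

\begin{lemma}\label{key}
Let $\Gamma$ be a linear form on $\Lambda^{s,\infty}_0(\Omega)$ whose maximum over $\K^s_g$ is attained at $u$. For $v\in\Lambda^{s,\infty}_0(\Omega)$ and $\varphi,\psi\in L^\infty(E)$, set
\[
T(v,\varphi)=D^su\cdot D^sv+\varphi\,(g^2-|D^su|^2),\qquad P(\psi)=\Gamma(u)\esssup_E\frac{\psi}{g^2}.
\]
Then $\Gamma(v)\le P\big(T(v,\varphi)\big)$.
\end{lemma}

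\begin{proof}
Let $a=\esssup_E T(v,\varphi)/g^2$ and $M=\esssup_E|D^sv|^2/g^2$, which are finite by \eqref{H1}. For small $t>0$ we have $1+2t\varphi\ge0$ a.e., and $\rho(t)=(1+2at+Mt^2)^{1/2}$ is well defined and positive. Then, a.e.\ in $E$,
\begin{align*}
|D^s(u+tv)|^2&=g^2+2t\,T(v,\varphi)+t^2|D^sv|^2-(1+2t\varphi)(g^2-|D^su|^2)\\
&\le\rho(t)^2g^2.
\end{align*}
Thus $(u+tv)/\rho(t)\in\K^s_g$, and the maximality of $\Gamma(u)$ gives $t\,\Gamma(v)\le(\rho(t)-1)\Gamma(u)$. Dividing by $t$ and letting $t\to0^+$, we obtain $\Gamma(v)\le\rho'(0)\Gamma(u)=a\,\Gamma(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{thmVI}, it suffices to prove the equivalence.

Let $u$ solve \eqref{VI}. This says that $\Gamma=F-\opL^s(u,\cdot)$ attains its maximum over $\K^s_g$ at $u$. In particular $\Gamma(u)\ge\Gamma(0)=0$, so the functional $P$ of Lemma \ref{key} is sublinear. The map $T$ is linear, and if $T(v,\varphi)=0$ the lemma applied to $\pm(v,\varphi)$ gives $\Gamma(v)=0$. Hence $T(v,\varphi)\mapsto\Gamma(v)$ is a well-defined linear form on the range of $T$, dominated by $P$. The Hahn-Banach theorem extends it to a linear form $\lambda$ on $L^\infty(E)$ such that, for all $v$, $\varphi$ and $\psi$,
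\begin{equation}\label{HB}
\langle\lambda,\psi\rangle\le P(\psi),\qquad\langle\lambda,T(v,\varphi)\rangle=\Gamma(v).
\end{equation}
The inequality in \eqref{HB}, applied to $\pm\psi$, shows that $\lambda$ is bounded, with norm at most $\Gamma(u)/g_*^2$. It also gives $\langle\lambda,\psi\rangle\le0$ for $\psi\le0$, so $\lambda\ge0$. The equality in \eqref{HB} with $\varphi=0$ is \eqref{MKa}. With $v=0$ and $\varphi=\psi/(g+|D^su|)$, it becomes
\[
\langle\lambda,(g-|D^su|)\psi\rangle=0,\qquad\forall\psi\in L^\infty(E),
\]
which completes \eqref{MKb}.

The converse is the usual verification, as in \cite{ARS}. If $(u,\lambda)$ satisfies \eqref{MK}, then $u\in\K^s_g$ and, for $v\in\K^s_g$,
\begin{align*}
F(v-u)-\opL^s(u,v-u)&=\langle\lambda,D^su\cdot D^sv-|D^su|^2\rangle\\
&\le\langle\lambda,(g-|D^su|)|D^su|\rangle=0.\qedhere
\end{align*}
\end{proof}

\begin{remark}
Since $\opL^s$ need not be coercive, \eqref{VI} may have many solutions. The approximation in \cite{ARS} produces a density for a solution that it selects, whereas Theorem \ref{main} provides one for each of them.
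\end{remark}

\section{The convex set as a subset of $H^s_0(\Omega)$}\label{section5}

In \cite{ARS} the admissible set is introduced as
\[
\widetilde\K^s_g=\big\{v\in H^s_0(\Omega):\ |D^sv|\le g\text{ a.e.\ in }\R^d\big\}.
\]
From Lemma 3.2 of that paper onwards it is regarded, for bounded $g$, as a subset of $\Lambda^{s,\infty}_0(\Omega)$, that is, as our $\K^s_g$. We verify this identification for Lipschitz domains, and then show that nothing is lost on any other domain.

\begin{proposition}\label{same}
If $\Omega$ has a Lipschitz boundary, then $\widetilde\K^s_g=\K^s_g$.
\end{proposition}

\begin{proof}
Let $v\in\widetilde\K^s_g$ and $1<p<\infty$. By Lemma \ref{pointwise}, $v$ and $D^sv$ are in $L^p$. The same holds for $\zeta v$ when $\zeta\in C_c^\infty(\R^d)$. This is clear if $s=1$. If $s<1$, there is a constant $\mu_s$ such that
\[
D^sw(x)=\mu_s\int_{\R^d}\frac{(w(x)-w(y))(x-y)}{|x-y|^{d+s+1}}\,dy,\qquad\forall w\in C_c^\infty(\R^d)
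\]
(see \cite[Proposition 2.2]{CS}), and therefore
\[
D^s(\zeta w)(x)=\zeta(x)D^sw(x)+\mu_s\int_{\R^d}\frac{(\zeta(x)-\zeta(y))(x-y)}{|x-y|^{d+s+1}}\,w(y)\,dy.
\]
The last kernel is bounded by a multiple of $\min\{1,|x-y|\}\,|x-y|^{-d-s}$, an integrable function of $x-y$. By Young's inequality, the formula extends to $w\in H^s_0(\Omega)$ and shows that $D^s(\zeta v)\in L^p(\R^d)^d$.

Since the boundary is Lipschitz, a partition of unity writes $v$ as a finite sum of functions $\zeta v$, each of which has translates by arbitrarily small vectors with compact support in $\Omega$. Translations and mollifications commute with $D^s$ and converge to the identity strongly in $L^p$. So each $\zeta v$ lies in $\Lambda^{s,p}_0(\Omega)$, and $v\in\K^s_g$.
\end{proof}

\begin{remark}
On any domain, the equality $\widetilde\K^s_g=\K^s_g$ is necessary for the inequality over $\widetilde\K^s_g$ to have, for all data, a solution $u\in\Lambda^{s,\infty}_0(\Omega)$. Indeed, given $w\in\widetilde\K^s_g$, take $A=0$, $\bs b=\bs d=\bs f=0$, $c=1$ and $f_\#=w$. Testing with $w$ gives $\int_\Omega(w-u)^2\le0$, so $w=u\in\K^s_g$. Hence Theorem \ref{main} also gives \cite[Theorem 4.1]{ARS} with the inequality read over $\widetilde\K^s_g$, for every $\Omega$, $s$ and $g$ for which that statement is true.

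The equality can fail on irregular sets. If $\Omega=\{x\in\R^2:0<|x|<1\}$ and $s=g=1$, then $1-|x|$ belongs to $\widetilde\K^s_g$, because a point has zero capacity, but it does not vanish at $0\in\partial\Omega$. If one prefers $\widetilde\K^s_g$ on such a set, Sections \ref{section3} and \ref{section4} remain valid with $\{v\in H^s_0(\Omega):D^sv\in L^\infty(\R^d)^d\}$ in place of $\Lambda^{s,\infty}_0(\Omega)$. The only change is to take $p=2$ in the proof of Lemma \ref{compact}.
\end{remark}

\end{document}
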